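\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\eps}{\varepsilon}

\title[Non-regular solutions of $\sigma(n)\mid\sigma(n+h)$]
{On the Non-Regular Solutions of $\sigma(n)\mid\sigma(n+h)$ and Related Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Put $L(x)=\exp(\log x\log\log\log x/\log\log x)$. For fixed $h\ge1$, we show that at most $xL(x)^{-13/8+o(1)}$ integers $n\le x$ outside an explicit regular family satisfy $\sigma(n)\mid\sigma(n+h)$. Earlier estimates saved a factor $\exp(O(\sqrt{\log x\log\log x}))$. Our bound also holds for the equations $\sigma(n+h)=\lambda\sigma(n)$ and $\varphi(n+h)=\lambda\varphi(n)$, uniformly in $\lambda>0$. In particular, $\varphi(n)=\varphi(n+1)$ has at most $xL(x)^{-13/8+o(1)}$ solutions up to $x$, and $\sigma(n+h)=\lambda\sigma(n)$ has $O_h(x/(\log x)^2)$ solutions in total, uniformly in $\lambda$. On average over $h\le x^\theta$ we replace $13/8$ by $2$, which is optimal under Pomerance's conjecture on popular values. For a fixed shift the exponent $2$ remains open.
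\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\sigma(n)$ be the sum of the divisors of $n$, let $I(n)=\sigma(n)/n$, and let $\varphi$ be Euler's function. Both $\sigma$ and $\varphi$ are read off from a factorization, and the factorizations of $n$ and $n+h$ are expected to be nearly independent. An exact relation between the values at $n$ and at $n+h$ should therefore be rare, unless an algebraic identity forces it. This paper concerns the number of solutions that are not forced in this way. We write $\log_k$ for the $k$-fold iterated logarithm.

The model problem is $\varphi(n)=\varphi(n+1)$. Erd\H{o}s, Pomerance and S\'ark\"ozy \cite{EPS} bounded the number of its solutions up to $x$ by $x\exp(-(\log x)^{1/3})$. They conjectured that this number exceeds $x^{1-\eps}$, and made the same conjecture for $\sigma$, so no power saving is expected. Graham, Holt and Pomerance \cite{GHP} extended the bound to every shift, after setting aside a family built from pairs of primes. Yamada \cite{Yamada} treated both functions and raised the saving in the exponent to $(2^{-1/2}+o(1))\sqrt{\log x\log_3x}$. For $\varphi$, Li \cite{Li} recently reached $(\frac12-o(1))\sqrt{\log x\log_2x}$.

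Fatehizadeh and Luca \cite{FL} passed from equality to divisibility. Let
\[
B_h(x)=\#\{n\le x:\sigma(n)\mid\sigma(n+h)\}.
\]
They call a solution \emph{regular} if $n=(v+h)p$ and $n+h=vq$ with primes $p\nmid v+h$ and $q\nmid v$. This forces $v$ to lie in
\[
\mathcal V_h=\{v\ge2:I(v)/I(v+h)\in\N\}.
\]
With $R_h(x)$ the number of regular solutions up to $x$, their main result \cite[Theorem~3.6]{FL} states that $R_h(x)\ll_hx/(\log x)^2$ and
\begin{equation}\label{eq:FL}
B_h(x)-R_h(x)\le x\exp\Bigl(-\bigl(\tfrac1{\sqrt6}+o(1)\bigr)\sqrt{\log x\log_2x}\Bigr).
\end{equation}
For $h\ne0$ and real $\lambda>0$ they also consider
\[
A_{h,\lambda}(x)=\#\{n\le x:n+h\ge1,\ \sigma(n+h)=\lambda\sigma(n)\},
\]
and prove that $\sup_\lambda A_{h,\lambda}(x)\ll x/\sqrt{\log_3x}$ for $x\ge x_0(h)$ \cite[Theorem~4.1]{FL}.

Our main result replaces the square root in \eqref{eq:FL} by a quantity of size $(\log x)^{1-o(1)}$. Put
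\[
L=L(x)=\exp\Bigl(\frac{\log x\,\log_3x}{\log_2x}\Bigr).
\]
Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:intro-main}
0\le B_h(x)-R_h(x)\le xL^{-13/8+o(1)},
\end{equation}
uniformly for $1\le h\le L^2$. The same bound holds for the solutions of $\sigma(n+h)=\lambda\sigma(n)$, and of $\varphi(n+h)=\lambda\varphi(n)$, outside the corresponding prime-pair family, uniformly in $\lambda$. Two consequences are
\begin{gather*}
\#\{n\le x:\varphi(n)=\varphi(n+1)\}\le xL^{-13/8+o(1)},\\
\sup_{\lambda>0}A_{h,\lambda}(x)\ll_h\frac{x}{(\log x)^2}.
\end{gather*}
Under the Bateman--Horn conjecture, the second has the correct order for every $h\ne0$.

We expect the true exponent in \eqref{eq:intro-main} to be $2$. We do not prove this for any fixed $h$. Theorem~\ref{thm:average} proves it, as an upper bound, on average: for fixed $0<\theta<1$ and $H=\lfloor x^\theta\rfloor$,
\[
\frac1H\sum_{h\le H}\bigl(B_h(x)-R_h(x)\bigr)\le xL^{-2+o(1)}.
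\]
Assuming Pomerance's conjecture on popular values \cite{Pomerance}, in its form for $\sigma$, equality holds here, and \eqref{eq:intro-main} cannot hold in its stated range with an exponent larger than $2$.

The proof has an arithmetic part and an analytic part. The arithmetic part shows that, with a power-saving exceptional set, a non-regular solution has $\sigma(n)$ and $\sigma(n+h)$ almost entirely composed of primes below $(\log x)^{1+\eps}$. The closest earlier argument is the bound $xL^{-1/2+o(1)}$ for amicable numbers reported by Pollack \cite{PollackAm}, who credits its discovery to ChatGPT Astra. That proof also splits an integer into blocks and looks for a large common factor of two values of $\sigma$ that is free of small primes. Lemma~\ref{lem:rough} is a form of an estimate used there. Our treatment of two large prime factors follows \cite{FL}, and our use of Rankin's method follows \cite{Pomerance,PollackPop,PollackAm}.

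The smoothness of $\sigma(n)$ saves a factor $L^{1+o(1)}$, and the analytic part extracts a further $L^{5/8+o(1)}$ from $n+h$. The analogous exponent $1+5/8$ for consecutive smooth numbers is due to Pascadi \cite{Pascadi}, after de la Bret\`eche and Drappeau \cite{BD}. We claim no new exponent of distribution. We give a direct proof of the upper bound needed for our weights, with Selberg's eigenvalue bound as its only deep input. It writes $n=bc$ and $n+h=ad$, removes the weights on $a,b,c$ by the Cauchy--Schwarz inequality, and counts matrices in cosets of congruence subgroups. The factorization of the kernel in that count is an idea found in Grimmelt and Merikoski \cite{GM}; compare also Sarnak and Xue \cite{SX}.

Section~\ref{sec:prelim} contains the analytic and spectral tools. Section~\ref{sec:structure} carries out the reduction to smooth values. Section~\ref{sec:fixed} proves the main theorem and its consequences. Section~\ref{sec:average} treats averages over the shift and conditional optimality, and ends with a conjecture.

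\section{Preliminaries}\label{sec:prelim}

Throughout, $x$ is large, and $f$ is either $\sigma$ or $\varphi$. We put $\kappa=1$ in the first case and $\kappa=-1$ in the second, so that $f(p)=p+\kappa$ for primes $p$. Also $f(m)\le m^2$. Implied constants and $o(1)$ terms may depend on the fixed parameters $\eps,\xi,\theta$, but are uniform in $h$ and $\lambda$ unless a subscript says otherwise.

\subsection{Analytic preliminaries}

Let $m^*$ be the product of the primes dividing $m$ exactly once. Let $m_{>z}$ be the largest divisor of $m$ with no prime factor up to $z$. The quotient $m/m^*$ is squarefull, so
\begin{equation}\label{eq:squarefull}
\#\{m\le2x:m/m^*>Y\}\ll xY^{-1/2}.
\end{equation}
For $1\le m\le x^{O(1)}$ we use without comment that $\omega(m)\ll\log x/\log_2x$ and $\tau(m)\le L^{o(1)}$. Note that $L=x^{o(1)}$. If $m>Y\ge1$ has no prime factor above $y$, then $m$ has a divisor in $(Y/y,Y]$ and a divisor in $(Y,Yy]$.

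The Brun--Titchmarsh inequality gives an absolute constant $C\ge1$ such that, for every $w\ge1$,
\begin{equation}\label{eq:BT}
\sum_{\substack{p\le2x\\ w\mid p+\kappa}}\frac1p\le\frac{C\log_2x}{\varphi(w)}.
\end{equation}
For coprime positive integers $a\ne b$ and $Y\ge3$, the upper-bound sieve \cite[Lemma~3.5]{FL} gives
\begin{equation}\label{eq:sieve}
\#\{j\le Y:aj-1,\ bj-1\text{ prime}\}
\ll\frac{Y}{(\log Y)^2}\prod_{p\mid ab(a-b)}\Bigl(1-\frac1p\Bigr)^{-1}.
\end{equation}
In Section~\ref{sec:average} we use two further standard estimates \cite[Chapters~8 and~9]{IK}. For each $\xi>0$ there is $c>0$ such that
\begin{equation}\label{eq:vdC}
\sum_{R<r\le2R}r^{-it}\ll\frac{R}{1+|t|}+R^{1-c}
\qquad(R\ge2,\ |t|\le R^{1/\xi}).
\end{equation}
For all complex numbers $a_k$,
\begin{equation}\label{eq:MVT}
\int_{-Y}^{Y}\Bigl|\sum_{k\le K}a_kk^{-it}\Bigr|^2dt\ll(Y+K)\sum_{k\le K}|a_k|^2.
\end{equation}

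\subsection{Spectral preliminaries}

Let $G=\SL(\mathbb R)$ and $\Gamma(1)=\SL(\Z)$, with Haar measure normalized so that $G/\Gamma(1)$ has volume $1$. Let $\|g\|$ be the operator norm. Then $\|g^{-1}\|=\|g\|$, and the hyperbolic distance from $i$ to $gi$ in the upper half-plane $\mathbb H$ is $2\log\|g\|$. Let $\chi_Y$ be the indicator function of $\|g\|\le Y$. For $Y\ge2$ we have $\int\chi_Y\asymp Y^2$ and $\sum_{\gamma\in\Gamma(1)}\chi_Y(\gamma)\ll Y^2$.

We use Selberg's theorem \cite{Selberg}: for every congruence subgroup $\Gamma$, the spectrum of the Laplacian on the orthogonal complement of the constants in $L^2(\Gamma\backslash\mathbb H)$ lies in $[3/16,\infty)$. For this and for invariant integral operators, see \cite{Iwaniec}.

\begin{lemma}\label{lem:coset}
Let $U\ge2$, $V\ge4$ and $\Phi=\chi_U*\chi_V*\chi_U$. Then $\Phi\ge0$, $\int\Phi\asymp U^4V^2$, and $\Phi(g)\gg1$ for $\|g\|\le U^2V/16$. For every congruence subgroup $\Gamma\subseteq\Gamma(1)$ and every $g_0\in\Gamma(1)$,
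\[
\sum_{g\in g_0\Gamma}\Phi(g)=\frac{\int\Phi}{[\Gamma(1):\Gamma]}
+O\Bigl(V^{3/2}\bigl(K(\Gamma)+K(g_0\Gamma g_0^{-1})\bigr)\Bigr),
\]
where
\[
K(\Gamma)=\sum_{\substack{\gamma\in\Gamma\\ \|\gamma\|\le U^2}}\frac{U^2}{\|\gamma\|}.
\]
All implied constants are absolute.
\end{lemma}

\begin{proof}
The first two assertions are immediate. If $\|g\|\le U^2V/16$, the singular value decomposition gives $g=g_1g_2g_3$ with $\|g_1\|,\|g_3\|\le U/2$ and $\|g_2\|\le V/4$. Writing $g=(g_1k)(k^{-1}g_2k'^{-1})(k'g_3)$ with $\|k\|,\|k'\|\le2$, we find that $\Phi(g)\ge(\int\chi_2)^2$.

On $G/\Gamma$ define
\[
P(g)=\sum_{\gamma\in\Gamma}\chi_U(g\gamma),\qquad
P'(g)=\sum_{\gamma\in\Gamma}\chi_U(g\gamma g_0^{-1}),
\]
and let $(\mathcal TP)(g)=\int_G\chi_V(u)P(u^{-1}g)\,du$. Unfolding gives
\[
\sum_{\gamma\in\Gamma}\Phi(g_0\gamma)
=\int_G\chi_U(gg_0^{-1})(\mathcal TP)(g)\,dg=\langle\mathcal TP,P'\rangle.
\]
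Both $P$ and $P'$ have integral $\int\chi_U$, and $G/\Gamma$ has volume $[\Gamma(1):\Gamma]$. Their projections onto the constants therefore contribute the main term.

Both functions are left $\mathrm{SO}(2)$-invariant, so they may be viewed on $\Gamma\backslash\mathbb H$ through $g\mapsto g^{-1}i$. There $\mathcal T$ is a constant multiple of integration over discs of radius $2\log V$. At the spectral point $s(1-s)$ it acts as a constant multiple of $\int y^s\,y^{-2}\,du\,dy$, taken over the points $u+iy$ of the disc centred at $i$. On that disc $V^{-2}\le y\le V^2$ and $|u|\le V\sqrt{2y}$. By Selberg's theorem we may take $1/2\le\Re s\le3/4$ on the complement of the constants. So the norm of $\mathcal T$ there is
\[
\ll V\int_{V^{-2}}^{V^2}(y^{-1}+y^{-3/4})\,dy\ll V^{3/2}.
\]
The error is thus $O(V^{3/2}(\|P\|_2^2+\|P'\|_2^2))$.

Finally, $\|P\|_2^2=\sum_{\gamma\in\Gamma}\int_G\chi_U(g)\chi_U(g\gamma)\,dg$, and $\|P'\|_2^2$ is the same sum over $g_0\Gamma g_0^{-1}$. The integral is proportional to the area of the intersection of the discs of radius $2\log U$ about $i$ and $\gamma i$. It vanishes if $\|\gamma\|>U^2$. Let $w_0$ be the midpoint of the two centres. The identity
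\[
\cosh d(w,i)+\cosh d(w,\gamma i)=2\cosh(\log\|\gamma\|)\cosh d(w,w_0)
\]
shows that $\cosh d(w,w_0)\le2U^2/\|\gamma\|$ on the intersection. Its area is therefore $O(U^2/\|\gamma\|)$.
\end{proof}

\section{Non-resonant solutions and smooth values}\label{sec:structure}

\subsection{Setup and auxiliary results}

Let $h\ge1$. Call $n$ \emph{resonant} if
\begin{equation}\label{eq:resonant}
n=up,\qquad n+h=vq,\qquad \kappa(u-v)=h,
\end{equation}
with positive integers $u,v$ and primes $p\nmid u$, $q\nmid v$. In that case
\begin{equation}\label{eq:ratio}
u(p+\kappa)=v(q+\kappa),\qquad
\frac{f(n+h)}{f(n)}=\frac{f(v)/v}{f(u)/u}.
\end{equation}
Define
\[
N^f_{h,\lambda}(x)=\#\{n\le x:n\text{ is not resonant},\ f(n+h)=\lambda f(n)\}.
\]

For $f=\sigma$ we have $u=v+h$. With $\delta=(v,h)$, the first identity in \eqref{eq:ratio} says that
\begin{equation}\label{eq:param}
p=\frac v\delta\,j-1,\qquad q=\frac{v+h}\delta\,j-1
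\end{equation}
for some $j\in\N$. The ratio in \eqref{eq:ratio} is less than $1$ when $v=1$. Hence the resonant solutions of $\sigma(n)\mid\sigma(n+h)$ are exactly the members of the regular family of \cite{FL}. Since $\sigma(n+h)/\sigma(n)\ll\log x$ for $h\le n\le x$, it follows that
\begin{equation}\label{eq:B-to-N}
N^\sigma_{h,1}(x)\le B_h(x)-R_h(x)\ll h+\log x\,\sup_{\lambda>0}N^\sigma_{h,\lambda}(x)
\qquad(h\le x).
\end{equation}

Fix $0<\eps<1/100$ and put $z=(\log x)^{1+\eps}$.

\begin{lemma}\label{lem:rough}
Uniformly for integers $d>1$ with no prime factor up to $z$,
\[
\sum_{\substack{b\le2x\\ d\mid f(b)}}\frac{\mu^2(b)}b\le x^{o(1)}d^{-\eps/2}.
\]
\end{lemma}

\begin{proof}
We may assume $d\le x^3$. Let $k=\Omega(d)$, so that $k\le\log d/\log z\le3\log x/\log_2x$. If $b$ is squarefree and $d\mid f(b)$, then $d=d_1\cdots d_j$ with $1<d_i\mid p_i+\kappa$, for distinct primes $p_i\mid b$. There are at most $k^k$ unordered factorizations of $d$, and $\prod\varphi(d_i)\ge2^{-k}d$. By \eqref{eq:BT}, the sum is at most
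\[
(1+\log2x)\frac{(2Ck\log_2x)^k}{d}\le x^{o(1)}\frac{(\log x)^k}{d}.
\]
To finish, note that $(\log x)^k\le d^{1/(1+\eps)}\le d^{1-\eps/2}$.
\end{proof}

For $\sigma$, the next lemma is a weak form of a result of Pollack \cite{PollackGcd}. The short proof is in the manner of Hornfeck and Wirsing \cite{HW}.

\begin{lemma}\label{lem:gcd}
We have $\sum_{b\le2x}\mu^2(b)\,(b,f(b))/b\le x^{o(1)}$.
\end{lemma}

\begin{proof}
It suffices to show that, for each $c$, at most $x^{o(1)}$ integers $g$ make $b=gc\le2x$ squarefree with $g\mid f(b)$. At the cost of a factor $4$ we may move $(g,6)$ into $c$, and so assume $(g,6)=1$. Let $\ell_1>\dots>\ell_s$ be the primes $\ge5$ that divide $f(b)$. Record which of them divide $g$ by a binary word of length $s$. Since $s\ll\log x/\log_2x$, there are $x^{o(1)}$ possible words.

We claim that $c$ and the word determine $g$. Suppose that $\ell_1,\dots,\ell_{i-1}$ are known. Then so is the product $g'$ of those among them that divide $g$. Each prime $p\mid g/g'$ satisfies $5\le p\le\ell_i$, so every prime factor of the even number $p+\kappa$ is less than $\ell_i$. Hence $\ell_i\mid f(cg')$. As $f(cg')\mid f(b)$, the prime $\ell_i$ is the largest prime factor of $f(cg')$ below $\ell_{i-1}$, where $\ell_0=\infty$. The claim follows by induction.
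\end{proof}

\subsection{The reduction to smooth values}

Call $m\le2x$ \emph{good} if
\[
m^*\ge x^{1-\eps},\qquad f(m)_{>z}\le x^{2\eps},
\]
and $m^*$ has no prime factor above $x^{4\eps}$. This notion depends on neither $h$ nor $\lambda$.

\begin{proposition}\label{prop:structure}
Put $\eta=\eps^2/1000$. Uniformly for $1\le h\le x$ and $\lambda>0$, all but $O(x^{1-\eta/2})$ of the integers $n$ counted by $N^f_{h,\lambda}(x)$ have both $n$ and $n+h$ good.
\end{proposition}

\begin{proof}
Write $n'=n+h$ and $D=x^{\eps/100}$, so that $D^{\eps/2}=x^{5\eta}$. By \eqref{eq:squarefull} and the divisor bound for $h$, we may assume that
\begin{equation}\label{eq:prune}
n>x^{1-\eps/2},\qquad n/n^*\le x^\eta,\qquad n'/n'^*\le x^\eta,\qquad (n,n')\le x^\eta.
\end{equation}
In particular $n^*,n'^*\ge x^{1-\eps}$.

If there is a solution, then $\lambda=r/s$ in lowest terms with $r,s\le4x^2$. Every solution has $f(n)=sg$ and $f(n')=rg$, where $g=(f(n),f(n'))$. Suppose that $s_{>z}>x^\eps$. Then $d=(s_{>z},f(n^*))$ exceeds $x^{\eps-2\eta}>D$. There are $x^{o(1)}$ divisors $d$ of $s$, so Lemma~\ref{lem:rough} with $b=n^*$ bounds the number of solutions by $x^{1-5\eta+o(1)}$. The same applies to $r$. We may therefore assume $r_{>z},s_{>z}\le x^\eps$.

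We next count the solutions with $g_{>z}>x^\eps$. Write each of $n^*$ and $n'^*$ as a product of as few blocks as possible, where a block is either a prime or at most $x^{1/4}$. Any two blocks of the same number have product above $x^{1/4}$, so each number has at most nine blocks. Now $g$ divides
\[
f(n/n^*)\,f(n'/n'^*)\prod_{a,b}(f(a),f(b)),
\]
where $a$ runs over the blocks of $n^*$ and $b$ over those of $n'^*$. Hence some pair of blocks satisfies
\[
d:=(f(a),f(b))_{>z}>x^{(\eps-4\eta)/81}>D.
\]
We distinguish three cases.

First suppose that $ab\le x^{1+\eta}$. By \eqref{eq:prune}, $(a,b)\le x^\eta$. Given $a$ and $b$, there are at most $1+x/[a,b]\le2x^{1+\eta}/(ab)$ values of $n$. Sum over $b$ by Lemma~\ref{lem:rough}, then over $d\mid f(a)$, and then over $a$. The total is at most $x^{1-4\eta+o(1)}$.

Next suppose that $ab>x^{1+\eta}$ and that $a,b$ are both prime. Write $n=ua$ and $n'=vb$. Then $uv\le2x^{1-\eta}$, $a\nmid u$, $b\nmid v$, and $(u,v)\le x^\eta$. Since $a\equiv b\equiv-\kappa\pmod d$, we have
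\[
n\equiv-\kappa u\pmod{ud},\qquad n+h\equiv-\kappa v\pmod{vd}.
\]
So $d$ divides $\kappa(u-v)-h$, which is nonzero because $n$ is not resonant. Thus $u,v$ leave $x^{o(1)}$ choices for $d$, and then $n$ lies in one class modulo $[u,v]d$. The total is at most
\[
x^{o(1)}\sum_{uv\le2x^{1-\eta}}\Bigl(1+\frac{x^{1+\eta}}{uvD}\Bigr)\le x^{1-\eta+o(1)}.
\]

In the remaining case, one block is at most $x^{1/4}$ and the other is a prime above $x^{3/4}$. Say that $a$ is the prime; the other possibility is treated by exchanging $n$ and $n'$. Write $n=ua$, so $u\le2x^{1/4}$. Then $n\equiv-\kappa u\pmod{ud}$ and $n\equiv-h\pmod b$. Moreover
\[
(ud,b)\le(u,b)(d,b)\le x^\eta\,(b,f(b)).
\]
Given $b$, there are $x^{o(1)}$ choices for $d$. By Lemma~\ref{lem:gcd}, the total is at most
\[
x^{o(1)}\sum_{u,b\le2x^{1/4}}\mu^2(b)\Bigl(1+\frac{x^{1+\eta}(b,f(b))}{ubD}\Bigr)
\le\frac{x^{1+\eta+o(1)}}{D}.
\]

All three totals are acceptable. We may thus assume $g_{>z}\le x^\eps$, and so $f(n)_{>z},f(n')_{>z}\le x^{2\eps}$.

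It remains to exclude large prime factors. The number of integers up to $3x$ with no prime factor above $z$ is at most
\[
(3x)^\eps\prod_{\ell\le z}(1-\ell^{-\eps})^{-1}
\ll x^\eps\exp(O(z^{1-\eps}))=x^{\eps+o(1)}.
\]
Every prime $p\mid n^*n'^*$ has $(p+\kappa)_{>z}\le x^{2\eps}$, and so lies in a fixed set of at most $x^{3\eps+o(1)}$ primes. The members of that set above $x^{4\eps}$ divide at most $x^{1-\eps+o(1)}$ integers up to $2x$.
\end{proof}

\subsection{A multiplicative majorant}

Put
\[
\alpha=(1-\eps)\frac{\log_3x}{\log_2x},\qquad
W(m)=(m^*)^\alpha\bigl(f(m^*)_{>z}\bigr)^{-2\alpha},\qquad
Z=\sum_{m\ge1}\frac{W(m)}m.
\]
Then $x^\alpha=L^{1-\eps}$, the function $W$ is multiplicative, and $0<W(m)\le m^\alpha$. If $m$ is good, $k\mid m$ and $(k,m/k)=1$, then $f(k^*)\mid f(m)$, and so
\begin{equation}\label{eq:W-lower}
W(k)\ge(k^*x^{-4\eps})^\alpha.
\end{equation}

\begin{lemma}\label{lem:Z}
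We have $Z=L^{o(1)}$. In particular, $\sum_{m\le Y}W(m)\le YZ=YL^{o(1)}$ for all $Y\ge1$.
\end{lemma}

\begin{proof}
The Euler product gives $0\le\log Z\le\sum_pW(p)/p+O(1)$. Writing $k=p+\kappa\le2p$, we get
\[
\sum_p\frac{W(p)}p\le2\sum_{k\ge1}k^{\alpha-1}(k_{>z})^{-2\alpha}
\le2\zeta(1+\alpha)\prod_{\ell\le z}(1-\ell^{\alpha-1})^{-1}.
\]
Since $z^\alpha=(\log_2x)^{1-\eps^2}$, the product is $\exp(O(z^\alpha\log_2z))=(\log x)^{o(1)}$. Also $\zeta(1+\alpha)\ll\log_2x$. Hence $\log Z\le(\log x)^{o(1)}=o(\log L)$.
\end{proof}

\section{The bound for a single shift}\label{sec:fixed}

Throughout this section, $1\le h\le L^2$.

\subsection{An estimate for the determinant equation}

In this subsection, $q,q_i,e,e_i$ denote squarefree integers coprime to $h$. For $1\le Q\le x$ and $d\in\Z$, put
\[
\nu(d)=\sum_{\substack{q\le Q\\ q\mid d}}W(q),\qquad
\psi_e(d)=\prod_{p\mid e}\bigl((p+1)\mathbf 1_{p\mid d}-1\bigr).
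\]
Then $|\psi_e(d)|=(e,d)$ and $\mathbf 1_{q\mid d}=\sigma(q)^{-1}\sum_{e\mid q}\psi_e(d)$. Therefore
\[
\nu=\sum_{e\le Q}c_e\psi_e,\qquad
0\le c_e=\sum_{\substack{q\le Q\\ e\mid q}}\frac{W(q)}{\sigma(q)}\le\frac{ZW(e)}e.
\]
Given $E\ge1$, write $\nu=\nu^\sharp+\nu^\flat$, where $\nu^\sharp$ consists of the terms with $e\le E$. Grouping these terms according to $k=(e,d)$ gives, for $1\le d\le3x$,
\begin{equation}\label{eq:sharp}
|\nu^\sharp(d)|\le Z^2\sum_{\substack{k\mid d\\ k\le E}}W(k)\le E^\alpha L^{o(1)}.
\end{equation}
Expanding each $\psi_e$ gives, for every $d\in\Z$,
\begin{equation}\label{eq:flat}
\nu^\flat(d)=\sum_{\substack{q\le Q\\ q\mid d}}\rho_q,\qquad
\rho_q=\sigma(q)\sum_{\substack{E<e\le Q\\ q\mid e}}\mu(e/q)c_e,\qquad
|\rho_q|\le x^{o(1)}.
\end{equation}

\begin{proposition}\label{prop:det}
Let $\max(h,Q^4)\le A\le x$, and let $T\le x$ be a positive integer. Put
\[
\Theta=E^{-1}+T^{-1}+Q^2A^{-1/2}.
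\]
For all real functions $F_1,F_2$ bounded by $1$ in absolute value,
\[
\Biggl|\sum_{\substack{ad-bc=h\\ A/2<a\le A\\ 1\le b,c\le AT/2}}F_1(a,b)F_2(a,c)\,\nu^\flat(d)\Biggr|
\le x^{o(1)}(AT)^2\,\Theta^{1/4}.
\]
\end{proposition}

\begin{proof}
Call the sum $\Sigma$, and set $F_1,F_2$ equal to zero outside the ranges of summation. Write $b=b_0+sa$ and $c=c_0+ta$, with $0\le b_0,c_0<a$ and $0\le s,t<T$. Then
\[
d=v_t^{\top}Mv_s,\qquad
v_s=\begin{pmatrix}s\\1\end{pmatrix},\qquad
M=\begin{pmatrix}a&b_0\\c_0&d_0\end{pmatrix},
\]
where $d_0=(b_0c_0+h)/a$ is an integer in $(0,2A]$. For fixed $M$, the weight $F_1$ depends only on $s$, and $F_2$ only on $t$. Two applications of the Cauchy--Schwarz inequality bound the fourth power of the sum over $s,t$ by $T^4\mathcal Q(M)$, where
\[
\mathcal Q(M)=\sum_{0\le t,t'<T}\Bigl(\sum_{0\le s<T}\nu^\flat(v_t^\top Mv_s)\,\nu^\flat(v_{t'}^\top Mv_s)\Bigr)^2.
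\]
This quantity is defined and nonnegative for every integer matrix $M$.

By the Hermite normal form, $M=gM_0$ with $g\in\Gamma(1)$, where $M_0$ is one of $\sigma(h)=x^{o(1)}$ triangular matrices of determinant $h$ with entries in $[0,h]$. Here $\|g\|\le\|M\|\,\|M_0^{-1}\|\le8A$. So there are at most $x^{o(1)}A^2$ matrices $M$. Take $\Phi$ from Lemma~\ref{lem:coset} with
\[
U=2Q^2,\qquad V=32A/Q^4.
\]
Then $U^2V/16=8A$ and $\int\Phi\asymp A^2$. H\"older's inequality gives
\[
|\Sigma|^4\le x^{o(1)}A^6T^4\max_{M_0}\sum_{g\in\Gamma(1)}\Phi(g)\mathcal Q(gM_0).
\]
It thus suffices to prove, for each $M_0$, that
\begin{equation}\label{eq:box}
\sum_{g\in\Gamma(1)}\Phi(g)\mathcal Q(gM_0)\le x^{o(1)}A^2T^4\Theta.
\end{equation}

Expand the square in $\mathcal Q$ and fix $s,s',t,t'$. Let $(u_i,w_i)$, for $1\le i\le4$, be the four pairs in $\{v_t,v_{t'}\}\times\{M_0v_s,M_0v_{s'}\}$. By \eqref{eq:flat},
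\begin{equation}\label{eq:expand}
\sum_{g}\Phi(g)\prod_{i=1}^4\nu^\flat(u_i^\top gw_i)
=\sum_{q_1,\dots,q_4\le Q}\rho_{q_1}\cdots\rho_{q_4}\sum_{g\in\mathcal C}\Phi(g),
\end{equation}
where $\mathcal C$ is the set of $g\in\Gamma(1)$ with $q_i\mid u_i^\top gw_i$ for all $i$. For a prime $p\nmid h$, the vectors $u_i,w_i$ are nonzero modulo $p$. The condition $p\mid u_i^\top gw_i$ says that $g$ sends the line spanned by $w_i$ in $\mathbb F_p^2$ to the line spanned by $u_i'$, where $u_i'$ is $u_i$ rotated by a right angle. Hence $\mathcal C$ is either empty or a coset $g_0\Gamma$, and in the latter case
\begin{align*}
\Gamma&=\{\gamma\in\Gamma(1):q_i\mid\det(\gamma w_i,w_i)\text{ for all }i\},\\
g_0\Gamma g_0^{-1}&=\{\gamma\in\Gamma(1):q_i\mid\det(\gamma u_i',u_i')\text{ for all }i\}.
\end{align*}
These are congruence subgroups, so Lemma~\ref{lem:coset} applies.

We first sum its error terms. We have
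\[
\sum_{q_1,\dots,q_4}K(\Gamma)\le\sum_{\substack{\gamma\in\Gamma(1)\\ \|\gamma\|\le U^2}}\frac{U^2}{\|\gamma\|}
\prod_{i=1}^4\#\{q\le Q:q\mid\det(\gamma w_i,w_i)\}.
\]
If none of the four determinants vanishes, the product is at most $x^{o(1)}$. Such $\gamma$ contribute at most $x^{o(1)}U^4$. If $\det(\gamma w_i,w_i)=0$, then $\gamma$ has the rational eigenvector $w_i$. So $\gamma=\pm(\mathrm{Id}+kN)$, with $k\in\Z$ and a nonzero nilpotent integer matrix $N$ that depends only on $w_i$. Then $\|\gamma\|\ge\max(1,|k|-1)$, and such $\gamma$ contribute $O(U^2Q^4\log x)=O(U^4\log x)$. The same argument applies to $K(g_0\Gamma g_0^{-1})$. The total error in \eqref{eq:expand} is therefore at most
\begin{equation}\label{eq:error}
x^{o(1)}V^{3/2}U^4=x^{o(1)}A^2\cdot Q^2A^{-1/2}.
\end{equation}

We turn to the main terms. Let $\mathbb E$ denote the average over $g\in\prod_p\SL(\mathbb F_p)$, where $p$ runs over the primes up to $Q$ not dividing $h$. Reduction from $\Gamma(1)$ to this group is surjective. So the main terms add up to $\mathfrak M\int\Phi$, where
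\[
\mathfrak M=\mathbb E\prod_{i=1}^4\nu^\flat(u_i^\top gw_i)
=\sum_{E<e_1,\dots,e_4\le Q}c_{e_1}\cdots c_{e_4}
\prod_{p\mid e_1\cdots e_4}\mathbb E\prod_{i:\,p\mid e_i}\psi_p(u_i^\top gw_i).
\]
Put $\Delta=(s-s')(t-t')$, and let $p$ divide exactly $k\ge1$ of the $e_i$. The group $\SL(\mathbb F_p)$ is doubly transitive on the $p+1$ lines. Each event $p\mid u_i^\top gw_i$ thus has probability $1/(p+1)$. We have $\psi_p=p$ on this event and $\psi_p=-1$ off it. There are three cases.
\begin{itemize}
\item If $k=1$, the local factor is zero.
\item If $k\ge2$ and $p\mid\Delta$, H\"older's inequality bounds its absolute value by $1+p^k/(p+1)\le2p^{k-1}$.
\item If $k\ge2$ and $p\nmid\Delta$, the two vectors $u$ span different lines, and so do the two vectors $w$. Two events that share a vector are then disjoint. Each of the other two pairs of events has joint probability $1/(p(p+1))$. The local factor has absolute value at most $1+4+2=7$.
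\end{itemize}
In all cases, the local factor divided by $p^k$ is at most $7(p,\Delta)/p^2$ in absolute value. Recall that $c_e\le x^{o(1)}/e$. Each value $e=[e_1,\dots,e_4]$ arises from at most $15^{\omega(e)}$ quadruples. Therefore
\[
|\mathfrak M|\le x^{o(1)}\sum_{E<e\le Q^4}\frac{(e,\Delta)}{e^2}.
\]
If $\Delta\ne0$, the last sum is at most $2\tau(|\Delta|)/E$. If $\Delta=0$, which happens for at most $2T^3$ choices of $s,s',t,t'$, it is $O(\log x)$. Summing these bounds and \eqref{eq:error} over $s,s',t,t'$ proves \eqref{eq:box}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $f$ be $\sigma$ or $\varphi$. As $x\to\infty$, uniformly for integers $1\le h\le L^2$ and real $\lambda>0$,
\[
N^f_{h,\lambda}(x)\le xL^{-13/8+o(1)}.
\]
In the same range of $h$,
\[
0\le B_h(x)-R_h(x)\le xL^{-13/8+o(1)}.
\]
\end{theorem}

We weight each good pair by $W(n)W(a)$, where $a$ is a divisor of $n+h$ of size nearly $x^{5/8}$. Proposition~\ref{prop:det} lets us remove about a fifth of $a$, on the logarithmic scale, at almost no cost. After a bounded number of such steps, the remaining part of $a$ can be estimated trivially.

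\begin{proof}
Fix $0<\xi<1/100$ and put
\[
\vartheta_j=4\xi+\Bigl(\frac45\Bigr)^{j-1}\Bigl(\frac12-5\xi\Bigr)\qquad(j\ge0).
\]
Then $\vartheta_0=\frac58-\frac94\xi$, $\vartheta_1=\frac12-\xi$, and $\vartheta_{j-1}-\vartheta_j=\vartheta_j/4-\xi>0$. Choose $J\ge1$ with $\vartheta_J\le5\xi$. Set
\[
\eps=\frac{\xi}{40J},\qquad E=x^{40\eps}.
\]
Let $\mathcal D$ be the set of squarefree integers coprime to $h$ with no prime factor above $x^{4\eps}$. For $x^{1/2}\le B\le x^{1/2+4\eps}$, define
\[
S_j=S_j(B)=\sum_{B<b\le2B}\ \sum_{c\le x/B}W(b)W(c)
\sum_{\substack{a\in\mathcal D,\ a\le x^{\vartheta_j}\\ a\mid bc+h}}W(a).
\]
The inner sum in $S_J$ is at most $L^{5\xi+o(1)}$. So Lemma~\ref{lem:Z} gives
\begin{equation}\label{eq:base}
S_J\le xL^{5\xi+o(1)}.
\end{equation}

Let $1\le j\le J$ and $Q=x^{\vartheta_j/4-\xi+4\eps}$. Every member of $\mathcal D$ in $(x^{\vartheta_j},x^{\vartheta_{j-1}}]$ can be written as $aq$, with $x^{\vartheta_j-4\eps}<a\le x^{\vartheta_j}$ and $q\le Q$. Hence
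\[
S_{j-1}\le S_j+\sum_{ad-bc=h}W(a)W(b)W(c)\,\nu(d),
\]
where $a\in\mathcal D$ lies in the range just given, and $b,c$ are as in $S_j$. By \eqref{eq:sharp}, the contribution of $\nu^\sharp$ is at most $L^{\xi/J+o(1)}S_j$.

To estimate the contribution of $\nu^\flat$, split the range of $a$ into $O(\log x)$ intervals $(A/2,A]$ with $x^{\vartheta_j-4\eps}\le A\le x^{\vartheta_j}$. Take $T=\lceil4x^{1/2+4\eps}/A\rceil$. Then $b,c\le AT/2$ and $h\le A$, and
\[
AT\ll x^{1/2+4\eps},\qquad T\ge x^\xi\ge E,\qquad
Q^4/A\le x^{-4\xi+20\eps}\le E^{-2}.
\]
The weights $W(a),W(b),W(c)$ are at most $L$. Proposition~\ref{prop:det} therefore bounds this contribution by $x^{1+8\eps+o(1)}E^{-1/4}=x^{1-2\eps+o(1)}$. We conclude that
\[
S_{j-1}\le L^{\xi/J+o(1)}S_j+x.
\]
Together with \eqref{eq:base}, this gives $S_0\le xL^{6\xi+o(1)}$.

Now let $n\le x$ be such that $n$ and $n+h$ are good. Choose $b\mid n^*$ with $x^{1/2}<b\le x^{1/2+4\eps}$, and put $c=n/b$. The pair $(b,c)$ occurs in $S_0(B)$ for one of $O(\log x)$ values $B=2^ix^{1/2}$. By \eqref{eq:W-lower},
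\[
W(b)W(c)=W(n)\ge x^{\alpha(1-5\eps)}.
\]
The part of $(n+h)^*$ coprime to $h$ is at least $x^{1-\eps}L^{-2}$. So it has a divisor $a\in\mathcal D$ with $x^{\vartheta_0-4\eps}<a\le x^{\vartheta_0}$, and \eqref{eq:W-lower} gives $W(a)\ge x^{\alpha(\vartheta_0-8\eps)}$. Thus $n$ contributes at least
\[
L^{(1-\eps)(1+\vartheta_0-13\eps)}\ge L^{13/8-3\xi}
\]
to $S_0(B)$. The number of such $n$ is therefore at most $xL^{-13/8+9\xi+o(1)}$.

By Proposition~\ref{prop:structure}, the same bound holds for $N^f_{h,\lambda}(x)$. Since $\xi$ is arbitrary, the first assertion follows. The second follows from \eqref{eq:B-to-N}.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:equal}
Fix $h\ge1$. Each of the following has at most $xL^{-13/8+o(1)}$ solutions $n\le x$:
\begin{enumerate}
\item[\textup{(i)}] $\varphi(n)=\varphi(n+h)$, if $h$ is odd;
\item[\textup{(ii)}] $\sigma(n)=\sigma(n+h)$, if no $v$ satisfies $I(v)=I(v+h)$;
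\item[\textup{(iii)}] $\sigma(n)\mid\sigma(n+h)$, if $\mathcal V_h=\varnothing$.
\end{enumerate}
\end{corollary}

\begin{proof}
It suffices to check that no solution is resonant. In (ii) and (iii) this follows from \eqref{eq:ratio}. In (i), a resonant solution gives $\varphi(u)/u=\varphi(u+h)/(u+h)$. The value $\varphi(m)/m$ determines the set of primes dividing $m$, whereas $u$ and $u+h$ have opposite parity.
\end{proof}

\begin{corollary}\label{cor:level}
For every fixed integer $h\ne0$,
\[
\sup_{\lambda>0}A_{h,\lambda}(x)\ll_h\frac{x}{(\log x)^2}.
\]
Under the Bateman--Horn conjecture, the two sides have the same order of magnitude.
\end{corollary}

\begin{proof}
Exchanging $n$ and $n+h$, and replacing $\lambda$ by $1/\lambda$, we may assume $h>0$. By Theorem~\ref{thm:main}, it remains to count the resonant $n\le x$, which we do as in \cite{FL}. In \eqref{eq:param} we have $v\le x$ and $j\le h(x/v^2+1/v)$. The values $v>x^{1/4}$ contribute $O_h(x^{3/4})$. By \eqref{eq:sieve}, each $v\le x^{1/4}$ contributes
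\[
\ll_h\frac{x\log(2v)}{v^2(\log x)^2}.
\]
Summing over $v$ gives the upper bound.

For the lower bound take $v=1$. The forms $j-1$ and $(h+1)j-1$ are an admissible pair. When both are prime and $j>h+2$, the integer $n=(h+1)(j-1)$ solves the equation with $\lambda=1/I(h+1)$. The Bateman--Horn conjecture supplies $\gg_hx/(\log x)^2$ such $n\le x$.
\end{proof}

\section{Averages over the shift and conditional optimality}\label{sec:average}

\subsection{The exponent two on average}

\begin{theorem}\label{thm:average}
Fix $0<\theta<1$ and put $H=\lfloor x^\theta\rfloor$. For $f=\sigma$ and $f=\varphi$,
\[
\frac1H\sum_{h\le H}\sup_{\lambda>0}N^f_{h,\lambda}(x)\le xL^{-2+o(1)}.
\]
The same bound holds for the average of $B_h(x)-R_h(x)$.
\end{theorem}

\begin{proof}
Fix $0<\xi<\min(\theta,1-\theta)/10$ and put $\eps=\xi/10$. By Proposition~\ref{prop:structure} and \eqref{eq:B-to-N}, it suffices to count the pairs $(n,h)$ with $n\le x$, $h\le H$ and $n,n+h$ both good. We may restrict $n$ to one of $O(\log x)$ intervals $(X,2X]$ with $x^{1-\eps}/2\le X\le x$. Then $H\le X$ and $n+h\le3X$.

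Each good $m\le3X$ can be written as $m=rk$ with $r\mid m^*$ and $x^\xi<r\le x^{\xi+4\eps}$. By \eqref{eq:W-lower}, $W(k)\ge L^{1-2\xi}$. Let $R$ run over the numbers $2^ix^\xi\le x^{\xi+4\eps}$, where $i\ge0$, and define $\beta(m)\ge0$ by
\[
\sum_m\beta(m)m^{-it}=\sum_RD_R(t)K_R(t),
\]
where
\[
D_R(t)=\sum_{R<r\le2R}r^{-it},\qquad K_R(t)=\sum_{k\le3X/R}W(k)k^{-it}.
\]
Then $\beta(m)\ge L^{1-2\xi}$ for every good $m\le3X$.

Put $Y=X/H$. Our pairs satisfy $0<\log((n+h)/n)\le1/Y$. The Fej\'er kernel
\[
\frac1Y\int_{-Y}^Y\Bigl(1-\frac{|t|}Y\Bigr)e^{itu}\,dt=\Bigl(\frac{\sin(Yu/2)}{Yu/2}\Bigr)^2
\]
is nonnegative, and is at least $1/2$ for $|u|\le1/Y$. So the number of pairs is
\[
\ll\frac{L^{-2+4\xi}\log x}{Y}\sum_R\int_{-Y}^Y|D_R(t)K_R(t)|^2\,dt.
\]
Apply \eqref{eq:vdC} to $D_R$. For its first term use $|K_R(t)|\le3XZ/R$. For its second term use \eqref{eq:MVT}, noting that $Y\le X/R$ and $W(k)\le L$. Each integral is then
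\[
\ll X^2Z^2+R^{-2c}X^2L^2\le X^2L^{o(1)}.
\]
The number of pairs is therefore at most $HxL^{-2+4\xi+o(1)}$, and $\xi$ is arbitrary.
\end{proof}

\subsection{Conditional optimality}

Consider the statement
\begin{equation}\label{eq:P}
\max_m\#\{n\le x:f(n)=m\}\ge xL^{-1+o(1)}\qquad(x\to\infty).
\end{equation}
For $\varphi$ this is the conjecture of Pomerance \cite{Pomerance}, who derived it from a hypothesis on smooth shifted primes. The same reasoning predicts it for $\sigma$; see \cite{PollackAm}.

\begin{proposition}\label{prop:lower}
Assume \eqref{eq:P}. Then, uniformly for integers $H$ with $L^2-1\le H\le x$,
\[
\frac1H\sum_{h\le H}N^f_{h,1}(x)\ge xL^{-2+o(1)}.
\]
Consequently, under \eqref{eq:P}, Theorem~\ref{thm:average} is sharp, and the exponent in Theorem~\ref{thm:main} cannot be replaced by a number larger than $2$.
\end{proposition}

\begin{proof}
Take a set of $N\ge xL^{-1+o(1)}$ integers in $[1,x]$ on which $f$ is constant. Cover $[1,x]$ by at most $2x/H$ disjoint intervals of length $H$. By the Cauchy--Schwarz inequality, the set contains at least $N^2H/(4x)-N/2$ pairs $n<n+h$ with $h\le H$.

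Each $n$ is resonant for at most $L^{o(1)}$ shifts. Indeed, by \eqref{eq:resonant} and \eqref{eq:ratio}, the shift is determined by a prime $p\mid n$ and a divisor $v$ of $(n/p)(p+\kappa)$. So at most $NL^{o(1)}$ of the pairs are resonant. Since $NH/x\ge L^{1+o(1)}$, there remain $\gg N^2H/x$ pairs, which proves the inequality. The last assertion follows on taking $H=\lfloor x^\theta\rfloor$ and $H=\lfloor L^2\rfloor$, and using \eqref{eq:B-to-N}.
\end{proof}

\subsection{A conjecture and an open problem}

The last two results suggest the following statement. Pollack \cite{PollackAm} proposes the same order of magnitude for amicable numbers.

\begin{conjecture}\label{conj}
For every fixed $h\ge1$, we have $B_h(x)-R_h(x)=xL^{-2+o(1)}$.
\end{conjecture}

Neither inequality is proved here, and we obtain no lower bound for a fixed shift. By Proposition~\ref{prop:structure}, the upper bound would follow if the conditions that $n$ and $n+h$ be good were independent up to a factor $L^{O(\eps)}$. Our exponent $13/8=1+\frac12+\frac18$ comes from taking $A$ near $x^{1/2}$ and $Q$ near $A^{1/4}$ in Proposition~\ref{prop:det}.

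\begin{openproblem}
Obtain a power saving in Proposition~\ref{prop:det} for some range of $Q$ beyond $A^{1/4}$.
\end{openproblem}

\end{document}
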